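\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of Pratt's theorem]{A short proof of Pratt's theorem on Erd\H{o}s-Selfridge curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pratt proved that the Erd\H{o}s-Selfridge curve
\begin{align*}
y^\ell = x(x+1)\cdots (x+k-1)
\end{align*}
has no rational point with $y\neq 0$ when $k$ is large and $\ell\nmid k$ is a prime with $5\leq \ell\leq (\log\log k)^{1/5}$.

We give a much shorter proof. To each factor $x+i$ we attach the part of its numerator composed of odd primes less than $k$. The inequality $4>e$ forces these $k$ odd integers to repeat often, while one application of R\'emond's quantitative form of Faltings's theorem shows that they repeat rarely. No mass increment argument, density statement, or sieve is needed.
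\end{abstract}

\maketitle

\section{Introduction}

One of the classical results on Diophantine equations is the theorem of Erd\H{o}s and Selfridge \cite{ErdSel1975} that no product of two or more consecutive positive integers is a perfect power. Their theorem determines the integral points on the curves
\begin{align}\label{eq:ES}
y^\ell = x(x+1)\cdots(x+k-1), \qquad k,\ell\geq 2.
\end{align}
Rational points are harder to control, because nothing bounds their denominators in advance. Call a point \emph{trivial} if $y=0$. A conjecture of Sander \cite{San1999}, as corrected in \cite{BenSik2016,Pra2024}, lists all the nontrivial rational points, and predicts in particular that there are none when $\ell\geq 4$.

Bennett and Siksek \cite{BenSik2016} excluded nontrivial points for prime exponents $\ell\geq\exp(3^k)$, and Das and Pratt \cite{DasPra2026} have improved this bound for large $k$. For small exponents, Pratt \cite[Theorem 1.1]{Pra2024} obtained the following result. The purpose of this paper is to give a simple proof of it.

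\begin{theorem}[Pratt]\label{thm:main}
There is an absolute constant $k_0$ with the following property. If $k\geq k_0$, and $\ell$ is a prime such that $\gcd(k,\ell)=1$ and
\begin{align*}
5\leq \ell\leq(\log\log k)^{1/5},
\end{align*}
then every rational point on \eqref{eq:ES} is trivial.
\end{theorem}

A nontrivial point yields a $k$-term arithmetic progression of integers whose product is an $\ell$-th power. Write $a_i$ for the part of the $i$-th term composed of primes less than $k$. The proof in \cite{Pra2024} has two stages. First, a ``mass increment argument'' shows that the $a_i$ occupy a positive proportion of $[1,k]$. Second, a lemma of Erd\H{o}s on dense sets supplies many pairs $a_i,a_j$ with a large common divisor. Each stage appeals to R\'emond's bound \cite{Rem2010} for the number of rational points on a curve.

Two later papers contain Theorem \ref{thm:main} as a special case. Pratt \cite{Pra2026} adapted his method to all primitive progressions and all exponents $2\leq\ell\leq(\log\log k)^{1/5}$. Xu \cite{Xu2026} then removed the restriction on $\ell$, and so proved Sander's conjecture for large $k$. Xu's treatment of small exponents \cite[Section 2]{Xu2026} is the shortest earlier argument of this kind that we know, and it too has two stages. It first shows that most $a_i$ lie within a constant factor of $k$, using for odd exponents the Darmon-Merel theorem and the Kelley-Meka bound for sets without three-term progressions. It then finds by a sieve many groups of six terms with a large common divisor, and applies a bound of R\'emond.

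Our proof needs neither stage. We never locate the $a_i$ near $k$, and we do not search for large common divisors. We simply count the distinct values taken by the \emph{odd parts} of the $a_i$, in two ways. The one deep input is the Faltings-R\'emond bound already used in \cite{Pra2024}, and we apply it once. Beyond that we need only Bertrand's postulate and the prime number theorem.

Several ingredients are borrowed. From \cite{Pra2024} we take the idea that nearby equal coefficients give points on twisted Fermat curves, to be counted with R\'emond's bound, and the use of Bertrand's postulate to keep those points distinct. Bombieri, Granville, and Pintz \cite{BGP1992} had earlier turned nearby terms of a progression into points on curves. The comparison with a factorial is due to Erd\H{o}s \cite{Erd1955}, and sharpening such a comparison at the primes $2$ and $3$ is a device from the case $\ell=2$ of \cite{ErdSel1975}. Grouping terms by a quotient of $a_i$ also occurs in \cite[Lemma 2.2]{Xu2026}. What we add is the observation that, for odd parts, the factorial comparison alone produces more repetitions than R\'emond's bound allows.

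The simplification does not depend on the hypothesis $\gcd(k,\ell)=1$. A small variation of the proof recovers the case of odd exponents in \cite[Theorem 1.2]{Pra2026}.

\begin{theorem}[Pratt]\label{thm:general}
Let $k$ be sufficiently large, and let $\ell$ be odd with $3\leq\ell\leq(\log\log k)^{1/5}$. If $n$ and $q\geq 1$ are coprime integers, then $n(n+q)\cdots(n+(k-1)q)$ is not a nonzero $\ell$-th power. In particular, every rational point on \eqref{eq:ES} is trivial.
\end{theorem}

Section \ref{sec:notation} sets out notation, and section \ref{sec:outline} explains the idea of the proof. In section \ref{sec:key} we reduce Theorem \ref{thm:main} to two propositions, which are proved in section \ref{sec:proofs}. Section \ref{sec:general} treats Theorem \ref{thm:general} and is not needed for Theorem \ref{thm:main}.

\section{Notation}\label{sec:notation}

Throughout, $k$ is a sufficiently large integer, $\ell$ is an odd integer with $3\leq\ell\leq(\log\log k)^{1/5}$, and
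\begin{align*}
H=(\log k)^3.
\end{align*}
An \emph{index} is an integer in $[0,k-1]$. Constants implied by $O(\cdot)$, $\ll$, and $\gg$ are absolute, and $o(1)$ tends to zero as $k\to\infty$, uniformly in all other parameters.

The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\pi(k)$ counts the primes up to $k$. Legendre's formula gives $v_p(k!)=k/(p-1)+O(\log k)$.

\section{Outline of the proof}\label{sec:outline}

After $\pi(k)$ indices are discarded, the product of the $a_i$ divides $k!$. This does not prevent the $a_i$ from being distinct, as the integers $1,\ldots,k$ show. Passing to the odd parts $b_i$ gains a factor of about $2^k$ twice: the odd part of $k!$ is about $2^{-k}k!$, while a product of $k$ distinct odd positive integers is at least about $2^kk!$. The discarded indices cost only a factor of about $k^{\pi(k)}=e^{(1+o(1))k}$. Since $4>e$, there must be $\gg k/\log k$ repetitions among the $b_i$.

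On the other hand, if $b_i=b_j$, then subtracting the $i$-th term from the $j$-th and cancelling $b_i$ gives a rational point on a curve
\begin{align*}
2^\beta Y^\ell-2^\alpha X^\ell=h.
\end{align*}
When $i$ and $j$ are successive occurrences of the same value, all three coefficients are at most $H$, with $O(k/(\log k)^2)$ exceptions. The curves with such small coefficients have only $k^{o(1)}$ rational points in total, so there are only $O(k/(\log k)^2)$ repetitions.

\section{First steps, and the key propositions}\label{sec:key}

We begin by clearing denominators.

\begin{lemma}[From points to progressions]\label{lem:reduction}
Let $(x,y)$ be a nontrivial rational point on \eqref{eq:ES}, and write $x=n/q$ with $q\geq 1$ and $\gcd(n,q)=1$. Then
\begin{align}\label{eq:power}
m_0m_1\cdots m_{k-1}\text{ is a nonzero $\ell$-th power, where } m_i=n+iq.
\end{align}
If $\gcd(k,\ell)=1$, then $q=d^\ell$ for a positive integer $d$.
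\end{lemma}

\begin{proof}
The fraction $y^\ell=m_0\cdots m_{k-1}/q^k$ is in lowest terms, so its numerator and denominator are $\ell$-th powers. Thus $\ell\mid k\,v_p(q)$ for every $p$, which gives the last assertion.
\end{proof}

The next lemma collects the familiar properties of such a progression. Part (iii) is Erd\H{o}s's argument \cite[Lemma 3]{Erd1955}, and part (iv) is a variant of the argument for \cite[Proposition 4.4]{Pra2024}.

\begin{lemma}[Properties of the terms]\label{lem:terms}
Assume \eqref{eq:power} holds with $q\geq 1$ and $\gcd(n,q)=1$, and put $a_i=\prod_{p<k}p^{v_p(m_i)}$.
\begin{enumerate}
\item[(i)] Every common divisor of $m_i$ and $m_j$ divides $j-i$.
\item[(ii)] We have $m_i=a_it_i^\ell$ with pairwise coprime nonzero integers $t_i$.
\item[(iii)] There is a set $I$ of at least $k-\pi(k)$ indices such that $\prod_{i\in I}a_i$ divides $k!$.
\item[(iv)] Some term satisfies $|m_i|>k^2/8$.
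\end{enumerate}
\end{lemma}

\begin{proof}
(i) A common divisor divides $(j-i)q$ and is coprime to $q$.

(ii) By (i), a prime $p\geq k$ divides at most one term, so by \eqref{eq:power} its exponent in that term is a multiple of $\ell$. As $\ell$ is odd, the sign of $m_i$ can be absorbed into $t_i$.

(iii) For each $p<k$ discard an index $j$ at which $v_p(a_j)$ is largest, and let $I$ be the set of indices never discarded. For such $p$ and $j$, part (i) gives $v_p(a_i)\leq v_p(i-j)$ for all $i\neq j$. Hence
\begin{align*}
\sum_{i\in I}v_p(a_i)\leq v_p\big(j!\,(k-1-j)!\big)\leq v_p(k!).
\end{align*}

(iv) Bertrand's postulate provides a prime $p$ with $k/2<p\leq k$. If $p\mid q$, then $|m_0|+|m_{k-1}|\geq(k-1)q>k^2/4$. If $p\nmid q$, then $p$ divides exactly one or two terms. Since $p^3$ then divides their product, some term is a multiple of $p^2>k^2/4$.
\end{proof}

Our arithmetic input is a general fact about plane curves. Faltings \cite{Fal1983} proved that the set below is finite, and R\'emond \cite[Th\'eor\`eme 1.1]{Rem2010} proved the stated bound for every polynomial with finitely many rational zeros.

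\begin{theorem}[Faltings, R\'emond]\label{thm:remond}
Let $F\in\mathbb{Z}[X,Y]$ have degree $D$ and coefficients of absolute value at most $M$, where $M\geq 3$. If $F=0$ is a geometrically irreducible curve of geometric genus at least two, then
\begin{align*}
\#\{(X,Y)\in\mathbb{Q}^2:F(X,Y)=0\}\leq\exp\big(5^{D^4}(\log M)(\log\log M)\big).
\end{align*}
\end{theorem}

If $D\ll\ell$ and $M\leq H^{O(1)}$, then this bound is $k^{o(1)}$. Indeed, $D^4\ll(\log\log k)^{4/5}$, so the argument of the exponential is $(\log k)^{o(1)}$.

From now until the end of section \ref{sec:proofs}, we suppose that $k$ and $\ell$ are as in Theorem \ref{thm:main} and that \eqref{eq:ES} has a nontrivial rational point. By the two lemmas we may write
\begin{align}\label{eq:factor}
m_i=n+id^\ell=u_ib_it_i^\ell,
\end{align}
where $u_i=2^{v_2(a_i)}$ and $b_i=a_i/u_i$ is the odd part of $a_i$. Let $N$ be the number of distinct values among $b_0,\ldots,b_{k-1}$. The two key propositions bound the number $k-N$ of repetitions from below and from above.

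\begin{proposition}[Many repetitions]\label{prop:many}
We have $k-N\gg k/\log k$.
\end{proposition}

\begin{proposition}[Few repetitions]\label{prop:few}
We have $k-N\ll k/(\log k)^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:many} and \ref{prop:few}]
The two bounds contradict each other once $k$ exceeds an absolute constant, so no nontrivial point exists.
\end{proof}

\section{Proofs of Propositions \ref{prop:many} and \ref{prop:few}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Take $I$ from Lemma \ref{lem:terms}(iii), and let $r$ be the number of distinct values greater than $1$ among the $b_i$ with $i\in I$. Then $r\geq N-\pi(k)-1$. These values are odd and their product divides $k!$, so
\begin{align*}
2^r\,r!\leq 3\cdot 5\cdots(2r+1)\leq\frac{k!}{2^{v_2(k!)}}\leq\frac{k^{k-r}\,r!}{2^{v_2(k!)}}.
\end{align*}
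This rearranges to $(2k)^{k-r}\geq 2^{k+v_2(k!)}=4^{k+O(\log k)}$. Taking logarithms and using the prime number theorem, we obtain
\begin{align*}
k-N\geq k-r-\pi(k)-1\geq(\log 4-1-o(1))\frac{k}{\log k}.
\end{align*}
The proposition follows because $4>e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:few}]
Call a pair of indices $i<j$ a \emph{link} if $b_i=b_j$ and this value occurs at no index strictly between $i$ and $j$. A value occurring $s$ times gives $s-1$ links, so there are exactly $k-N$ links. Distinct links have distinct left ends and distinct right ends.

For a link $(i,j)$, Lemma \ref{lem:terms}(i) shows that $h=(j-i)/b_i$ is a positive integer; in particular $b_i<k$. Dividing $m_j-m_i=(j-i)d^\ell$ by $b_i$ and using \eqref{eq:factor}, we find
\begin{align}\label{eq:link}
u_jt_j^\ell-u_it_i^\ell=hd^\ell.
\end{align}
Call the link \emph{small} if $h,u_i,u_j\leq H$.

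We first count the links that are not small. The links with a given value $b_i=b$ have lengths $j-i=hb$ summing to less than $k$, so at most $k/(Hb)$ of them have $h>H$. By Lemma \ref{lem:terms}(i), the indices $i$ with $u_i>H$ are all congruent modulo the least power of two exceeding $H$. There are thus at most $k/H+1$ such indices, and each lies in at most two links. The number of links that are not small is therefore at most
\begin{align}\label{eq:notsmall}
\sum_{1\leq b<k}\frac{k}{Hb}+2\Big(\frac{k}{H}+1\Big)\ll\frac{k}{(\log k)^2}.
\end{align}

By \eqref{eq:link}, a small link gives the rational point $(X,Y)=(t_i/d,t_j/d)$ on one of the at most $H^3$ curves
\begin{align}\label{eq:fermat}
BY^\ell-AX^\ell=C,\qquad A,B,C\in\mathbb{Z}\cap[1,H].
\end{align}
Distinct small links give distinct points. For if $(i,j)$ gave the same point as another link, then $|t_i|=|t_j|=1$ by the coprimality in Lemma \ref{lem:terms}(ii). This would give $|m_i|=u_ib_i\leq Hk$ and, by \eqref{eq:link}, $d^\ell\leq 2H$. Every term of the progression would then have absolute value at most $|m_i|+kd^\ell\leq 3Hk$, contrary to Lemma \ref{lem:terms}(iv).

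The projective closure of each curve \eqref{eq:fermat} is a smooth plane curve, of genus $(\ell-1)(\ell-2)/2\geq 2$. By Theorem \ref{thm:remond}, the number of small links is at most
\begin{align*}
H^3\exp\big(5^{\ell^4}(\log H)(\log\log H)\big)=k^{o(1)}.
\end{align*}
Together with \eqref{eq:notsmall}, this proves the proposition.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{The proof of Theorem \ref{thm:general}}\label{sec:general}

When $q$ is not an $\ell$-th power, or when $\ell=3$, a pair of terms no longer gives a suitable curve. We use four terms at a time instead, and pay for this by removing the prime $3$ as well as the prime $2$. The curve that arises is a four-term analogue of \cite[(2.8)]{Xu2026}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:reduction} it suffices to prove the first assertion, so suppose that \eqref{eq:power} holds. With the notation of Lemma \ref{lem:terms}, now put $u_i=2^{v_2(a_i)}3^{v_3(a_i)}$ and $b_i=a_i/u_i$. For each value $b$, list the indices with $b_i=b$ in increasing order and cut the list into disjoint blocks of four successive entries, leaving at most three over. Let $Q$ be the total number of blocks.

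We first show that $Q\gg k/\log k$. Remove from $I$ the indices lying in blocks, and then the at most three remaining indices with $b_i=1$. This leaves $r\geq k-\pi(k)-4Q-3$ indices, on which no value $b_i$ occurs more than three times. For $z\geq 1$, at most $z/3$ integers in $(1,z]$ are coprime to $6$. Hence the $s$-th smallest of the remaining $b_i$, counted with multiplicity, is at least $s$. Their product is coprime to $6$ and divides $k!$, so
\begin{align*}
r!\leq\frac{k!}{2^{v_2(k!)}3^{v_3(k!)}}\leq\frac{k^{k-r}\,r!}{(2\sqrt{3})^{k+O(\log k)}}.
\end{align*}
Thus $4Q\geq k-r-\pi(k)-3\geq(\log(2\sqrt3)-1-o(1))k/\log k$, and the claim follows because $2\sqrt3>e$.

We now show that $Q\ll k/(\log k)^2$, which is a contradiction. For a block $i_1<i_2<i_3<i_4$ with value $b$, the numbers $h_s=(i_s-i_1)/b$ are integers with $0=h_1<h_2<h_3<h_4$, and $b<k$. Call the block \emph{small} if $h_4\leq H$ and $u_{i_s}\leq H^2$ for each $s$. If $u_i>H^2$, then $m_i$ is divisible by a power of $2$ or of $3$ exceeding $H$, and this happens for at most $2(k/H+1)$ indices. At most $k/(Hb)$ blocks with value $b$ have $h_4>H$. So \eqref{eq:notsmall} also bounds the number of blocks that are not small.

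Given a small block, set
\begin{align*}
X=\frac{m_{i_1}}{bq},\qquad Y=\frac{t_{i_1}t_{i_2}}{t_{i_3}t_{i_4}}.
\end{align*}
Then $X+h_s=u_{i_s}t_{i_s}^\ell/q$ for each $s$, and therefore
\begin{align}\label{eq:four}
u_{i_1}u_{i_2}(X+h_3)(X+h_4)Y^\ell=u_{i_3}u_{i_4}X(X+h_2).
\end{align}
This curve is geometrically irreducible, by Eisenstein's criterion at $X$ and Gauss's lemma. Its smooth model is a degree $\ell$ cover of the $X$-line, totally ramified over the four points $-h_s$ and unramified elsewhere. By the Riemann-Hurwitz formula its genus is $\ell-1\geq 2$. At most $H^{11}$ curves \eqref{eq:four} occur, each of degree $\ell+2$ and with coefficients at most $H^6$ in absolute value. By Theorem \ref{thm:remond} they have at most $k^{o(1)}$ rational points in total.

It remains to check that distinct small blocks give distinct points. If two of them gave the same $Y$, then all eight integers $t_i$ involved would be $\pm1$, since they are pairwise coprime. We would then have $|m_{i_1}|\leq H^2k$ and $q\leq h_2q=(m_{i_2}-m_{i_1})/b\leq 2H^2$. Every term would be at most $3H^2k$ in absolute value, contrary to Lemma \ref{lem:terms}(iv).
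\end{proof}

\begin{thebibliography}{99}

\bibitem{BenSik2016}
M. A. Bennett and S. Siksek, \emph{Rational points on Erd\H{o}s-Selfridge superelliptic curves}, Compos. Math. \textbf{152} (2016), 2249--2254.

\bibitem{BGP1992}
E. Bombieri, A. Granville, and J. Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. \textbf{66} (1992), 369--385.

\bibitem{DasPra2026}
P. Das and K. Pratt, \emph{Improved exponent bounds for Erd\H{o}s-Selfridge curves}, arXiv:2609.38076 (2026).

\bibitem{Erd1955}
P. Erd\H{o}s, \emph{On the product of consecutive integers. III}, Indag. Math. \textbf{17} (1955), 85--90.

\bibitem{ErdSel1975}
P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

\bibitem{Fal1983}
G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

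\bibitem{Pra2024}
K. Pratt, \emph{Nontrivial rational points on Erd\H{o}s-Selfridge curves}, arXiv:2411.05221 (2024).

\bibitem{Pra2026}
K. Pratt, \emph{Perfect powers with small exponents from products of terms in progression}, arXiv:2611.33008 (2026).

\bibitem{Rem2010}
G. R\'emond, \emph{Nombre de points rationnels des courbes}, Proc. London Math. Soc. (3) \textbf{101} (2010), 759--794.

\bibitem{San1999}
J. W. Sander, \emph{Rational points on a class of superelliptic curves}, J. London Math. Soc. (2) \textbf{59} (1999), 422--434.

\bibitem{Xu2026}
S. Xu, \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, arXiv:2612.26206 (2026).

\end{thebibliography}

\end{document}
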